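\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Res}{Res}

\title{The Integrable Rolling Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf\large Abstract}\end{center}

Two kinds of heavy convex bodies are known to roll on a horizontal plane in an integrable way. These are the solids of revolution \cite{Ch97} and Chaplygin's sphere \cite{Ch03}, the geometry of which has been worked out by Duistermaat \cite{D}. Both are integrable whatever their mass. We prove a converse which covers all real analytic shapes of positive curvature and all tensors of inertia. \emph{If the body is not of one of these two kinds, then there are at most three values of the mass for which its equations of motion are integrable in the sense of Euler and Jacobi.} The precise statement is Theorem \ref{main}.

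If the moments of inertia are not all equal, then it is the last multiplier which is missing, cf.\ Section \ref{multsec}. The hard case is that of three equal moments. Here a multiplier exists for every shape, and Borisov and Mamaev \cite{BM} have asked which of these bodies are integrable. In Section \ref{spinsec} we show that such a body is in equilibrium in \emph{every} position, if it spins about the vertical with a suitable imaginary angular velocity. These equilibria are all resonant. In Section \ref{ressec} we compute the resonant term, which turns integrability into a partial differential equation for the shape. This equation is cubic in a mass parameter, and in Section \ref{endsec} we prove that its four coefficients can vanish together only for a solid of revolution. We do not know whether the exceptional masses really occur.

Sections \ref{spinsec}--\ref{endsec} do not use Section \ref{multsec}, except in the final assembly of the proof. Each section closes with a subsection ``Earlier Work''.

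\section{The Rolling Body}
\label{bodysec}

\subsection{The Equations of Motion}

The body is bounded by a closed real analytic surface of positive Gaussian curvature, with the center of mass in its interior. It rolls without slipping on a horizontal plane, and the acceleration of gravity is $g>0$. We write $m$ for the mass and $I$ for the positive definite tensor of inertia about the center of mass. All vectors are in body coordinates.

Let $u\in S^2$ be the upward vertical, and let $h(u)>0$ be the height of the center of mass above the plane. The analytic function $h$ determines the surface together with the position of the center of mass, and we call it the \emph{shape}. The vector from the point of contact to the center of mass is
\[
x=h\,u+y,
\]
where $y$ is the gradient of $h$ on $S^2$. If $H$ denotes the Hessian of $h$ on $S^2$, then $dx=B\,du$ with $B=H+h$. The symmetric map $B$ is positive definite on $u^\perp$, its eigenvalues being the radii of curvature. We extend it by $Bu=0$. By the Codazzi equation, its covariant derivative $\nabla B$ is a symmetric trilinear form. For $a\in u^\perp$ we write $Ja=u\times a$.

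Let $\omega$ be the angular velocity. The tensor of inertia and the moment of momentum about the point of contact are
\[
K=I+m\,(|x|^2-x\,x^T),\qquad M=K\omega .
\]
Modulo the horizontal motion group, the equations of motion on $S^2\times\R^3$ are
\begin{equation}\label{eqM}
\dot u=u\times\omega,\qquad
\dot M=M\times\omega+m\,\dot x\times(\omega\times x)+mg\,u\times x,
\end{equation}
cf.\ \cite[(1.1), (1.2)]{BM}. The second equation is equivalent to
\begin{equation}\label{eqom}
K\dot\omega=I\omega\times\omega+m\left(\ip x\omega\,(\omega\times x+\dot x)-\ip x{\dot x}\,\omega+g\,u\times x\right).
\end{equation}
The energy $E=\frac12\ip M\omega+mgh$ is a constant of motion.

\subsection{Integrability}

The phase space has dimension five. Jacobi's method of the last multiplier therefore requires an invariant volume form and two constants of motion besides $E$.

\begin{definition}\label{intdef}
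A \emph{multiplier} is a smooth function $\rho>0$ on $S^2$ such that $\rho(u)\,du\,dM$ is invariant under (\ref{eqM}). A \emph{meromorphic integral} is a constant of motion which is meromorphic on a connected neighborhood of $S^2\times\C^3$ in the complexified phase space. The body is \emph{integrable} if it has a multiplier and two meromorphic integrals $F_1,F_2$ such that $E,F_1,F_2$ are functionally independent.
\end{definition}

The meromorphic integrals include those which are polynomial or rational in $\omega$, of any degree, with coefficients analytic in $u$.

The body is \emph{Chaplygin's sphere} if $h$ is constant. It is a \emph{solid of revolution} if $h$ and $I$ are invariant under the rotations about one and the same axis. Neither condition involves $m$. Mechanically, a change of $m$ with $h$ and $I$ fixed amounts to placing a point mass at the center of mass.

\begin{theorem}\label{main}
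Let the shape $h$ and the tensor of inertia $I$ be given. The following conditions are equivalent.
\begin{itemize}
\item[i)] The body is integrable for four different values of the mass.
\item[ii)] The body is integrable for every value of the mass.
\item[iii)] The body is Chaplygin's sphere or a solid of revolution.
\end{itemize}
\end{theorem}

That iii) implies ii) is classical. For the sphere, the integrals are $\ip Mu$ and $\ip MM$, and the multiplier is given in \cite[Sec.~7]{D}. For a solid of revolution, the multiplier is \cite[(2.3)]{BM}. Its two integrals are linear in $\omega$, with coefficients which are determined by a linear ordinary differential equation, cf.\ \cite[(2.13), (2.14)]{BM}. That equation is analytic up to and including the poles of $S^2$. The rest of this paper proves that i) implies iii).

\subsection{Earlier Work}

Borisov and Mamaev \cite{BM} tabulate the known cases in which (\ref{eqM}) has an invariant measure or an additional integral. The published negative results which we know of are of two types. Some are necessary conditions at a single stationary motion, as in Kozlov \cite{K}. The others concern a fixed family of shapes. For instance, Dullin and Tsygvintsev \cite{DT} exclude an additional analytic integral for a large class of ellipsoidal rattlebacks, by means of the monodromy of a variational equation. In Theorem \ref{main} the shape is an arbitrary analytic function.

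\section{The Last Multiplier}
\label{multsec}

\subsection{A Criterion}

Write
\[
W=(h-x\,u^T)\,K^{-1},\qquad \alpha=\ip{Wu}{dx}.
\]
Then $W$ maps $\R^3$ into $u^\perp$, and $\alpha$ is a one-form on $S^2$.

\begin{lemma}\label{critlem}
The function $\rho$ is a multiplier if and only if the restriction of $BW$ to $u^\perp$ is symmetric and $d\log\rho=m\,\alpha$.
\end{lemma}

\begin{proof}
View $E$ as a function of $(u,M)$, and put $V=\omega\times x$. The Euler--Poisson vector field
\[
\dot u=u\times\omega,\qquad \dot M=M\times\omega+u\times\partial E/\partial u
\]
preserves $du\,dM$, and $\partial E/\partial u=mg\,y-m\,B(V\times\omega)$. Therefore (\ref{eqM}) differs from it by the term $m\,(\dot x\times V+u\times B(V\times\omega))$ in $\dot M$.

The map $La=B(u\times a)$ has trace zero. Hence $La\times b+a\times Lb=-L^T(a\times b)$, where $L^Ta=-u\times Ba$. With $a=\omega$ and $b=V$, this shows that the additional term is equal to
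\[
m\,LV\times\omega=m\,(BWM)\times K^{-1}M .
\]
Because $K^{-1}$ is symmetric, the divergence of this term with respect to $M$ is $-m$ times the trace of $a\mapsto\omega\times BWa$. In an orthonormal frame $e_1,e_2,u$ that trace is
\[
\ip\omega u\,\tr\left(JBW|_{u^\perp}\right)+\ip{\dot u}{BWu}.
\]
The volume form is invariant if and only if $m$ times this expression equals $d\log\rho(\dot u)$ for all $\omega$.
\end{proof}

Next we evaluate $d\alpha$. We use the abbreviations
\[
n=K^{-1}u,\qquad \Delta=\det K,\qquad \Theta=\tr B/\det B>0,
\]
where the trace and the determinant of $B$ are taken on $u^\perp$, and
\[
\delta=\det(u,x,n),\qquad \delta^*=\det(u,x,Iu),\qquad w=h\tr K^{-1}-\ip xn .
\]

\begin{lemma}\label{Elem}
If a multiplier exists, then
\begin{equation}\label{Eeq}
\delta\,(\Theta-2mw)=m\,h\,\delta^*/\Delta .
\end{equation}
\end{lemma}

\begin{proof}
We have $\alpha=h\ip n{dx}-\ip un\ip x{dx}$ and $dh=\ip x{du}$. Furthermore $dn=K^{-1}du+n'$, in which
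\[
n'=-K^{-1}\,dK\,n=m\left(-2\ip x{dx}K^{-1}n+\ip xn K^{-1}dx+\ip n{dx}K^{-1}x\right).
\]
It follows that $d\alpha=\Omega_1+\Omega_2$, where
\begin{align*}
\Omega_1&=\ip x{du}\wedge\ip n{dx}+h\,\langle K^{-1}du\wedge dx\rangle-2\ip n{du}\wedge\ip x{dx},\\
\Omega_2&=h\,\langle n'\wedge dx\rangle-\ip u{n'}\wedge\ip x{dx}.
\end{align*}
We identify two-forms with their values on an oriented orthonormal frame.

The symmetry of $BW$ on $u^\perp$ says that $h\,\langle K^{-1}du\wedge dx\rangle=\ip n{du}\wedge\ip x{dx}$. Therefore
\[
\Omega_1=\det(u,x,Bn)+\det(u,Bx,n)=\delta\,\tr B .
\]
Because $\langle K^{-1}dx\wedge dx\rangle=0$, we also have
\[
\Omega_2=m\det B\,\left(-2h\det(u,x,K^{-2}u)+h\det(u,n,K^{-1}x)+2\ip xn\,\delta\right).
\]
Now $\det(u,n,K^{-1}x)=\det(Ku,u,x)/\Delta=\delta^*/\Delta$. The Cayley--Hamilton identity
\[
K^{-2}=(\tr K^{-1})\,K^{-1}+(K-\tr K)/\Delta
\]
yields $\det(u,x,K^{-2}u)=\delta\tr K^{-1}+\delta^*/\Delta$. Hence $\Omega_2=-m\det B\,(h\delta^*/\Delta+2w\delta)$, and $d\alpha=0$ is (\ref{Eeq}).
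\end{proof}

\subsection{Four Masses}

\begin{proposition}\label{multprop}
Suppose that a multiplier exists for four different values of $m$. Then the body is Chaplygin's sphere, or it is a solid of revolution, or $I$ is a multiple of the identity.
\end{proposition}

\begin{proof}
The polynomial $\Delta$ in $m$ has degree at most two. So has $\adj K=\Delta K^{-1}$, in which the coefficient of $m^2$ is $|x|^2x\,x^T$. That coefficient contributes neither to $\Delta\delta$ nor to $\Delta w$. Therefore
\[
\Delta\delta=\delta_0+m\delta_1,\qquad \Delta w=w_0+mw_1,
\]
with $\delta_i$ and $w_i$ independent of $m$. After multiplication by $\Delta^2$, equation (\ref{Eeq}) reads
\[
(\delta_0+m\delta_1)\left(\Theta\Delta-2m(w_0+mw_1)\right)=m\,h\,\delta^*\Delta .
\]
This has degree at most three in $m$, so it holds for all $m$.

Taking $m=0$ we find $\delta_0=0$. Dividing by $m$ and again taking $m=0$, we find $\Theta\delta_1=h\delta^*$. What remains is $\delta_1(w_0+mw_1)=0$. At a critical point of $h$ we have $x=hu$ and
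\[
w_0=h\left(\tr\adj I-\ip u{(\adj I)\,u}\right)>0 .
\]
By analyticity $\delta_1\equiv0$, and then $\delta^*\equiv0$.

Assume that $h$ is not constant, so that $x$ and $u$ are linearly independent on an open dense set. The equations $\delta_0=\delta^*=0$ say that $I^{-1}u$ and $Iu$ lie in the plane spanned by $u$ and $x$. Hence $\det(u,Iu,I^{-1}u)\equiv0$, and two eigenvalues of $I$ coincide. If $I$ is not a multiple of the identity, then $I=a+b\,e\,e^T$ with $b\ne0$ and $|e|=1$, and $\delta^*=b\ip eu\det(u,y,e)$. The vanishing of $\det(u,y,e)$ means that $h$ is invariant under the rotations about $e$.
\end{proof}

\begin{remark}\label{specialrem}
A multiplier can exist for an isolated value of $m$. Let $h^2=\ip{Au}u$ and $I=a+mA$, with $a$ a scalar. Then $K=a+m|x|^2+mhB$, and Lemma \ref{critlem} shows that $(a+m|x|^2)^{-1/2}$ is a multiplier. We claim no novelty for this example; special mass distributions in ellipsoids are discussed in \cite[Sec.~2]{BM}.
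\end{remark}

\subsection{Earlier Work}

Lemma \ref{critlem} is an instance of the unimodularity criterion of Fedorov, Garc\'{\i}a-Naranjo and Marrero \cite{FGM}. They also show that, without gravity, any smooth invariant volume form can be replaced by one with a density which does not depend on the velocities. Since $g$ does not occur in Lemma \ref{critlem}, a multiplier exists precisely when the weightless body preserves some smooth volume form. Invariant volumes have been excluded for the unbalanced asymmetric ball in \cite{FGM}, and for the homogeneous triaxial ellipsoid in \cite{GM}.

\section{Imaginary Spin}
\label{spinsec}

In Sections \ref{spinsec}--\ref{endsec} we assume that $I=m\mu$, in which $\mu>0$ is a scalar. If $I$ is fixed, then different masses correspond to different values of $\mu$. In the complex domain, $\ip\cdot\cdot$ and $|\cdot|^2$ denote the bilinear extensions.

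\subsection{The Equations for Equal Moments of Inertia}

Write $v=\dot u$ and $\omega=s\,u-Jv$, so that $s$ is the spin about the vertical. We introduce
\begin{gather*}
P=\mu+|x|^2,\qquad \tau=|y|^2,\qquad \eta=\ip yv=\dot h,\qquad \ell=\ip{Jy}v,\\
\sigma=\ip x\omega=sh+\ell,\qquad \phi=\ip x{\dot x}=\ip{Hy}v+h\eta,\qquad \Lambda=-\ip{Hv}{Jv}.
\end{gather*}
The right hand side of (\ref{eqom}) is now orthogonal to $x$. On $x^\perp$, which is invariant under $K$, we have $K=mP$. Therefore
\[
P\,\dot\omega=\sigma\,(\omega\times x+\dot x)-\phi\,\omega+g\,u\times x,\qquad \ip x{\dot\omega}=0 .
\]
Separating the vertical and the horizontal components, we obtain
\begin{align}
\dot\sigma&=\Lambda,\qquad\qquad h\dot s=\left(\ell\phi-\sigma\ip{Hy}v\right)/P,\label{sdot}\\
\nabla_tv&=-s\,Jv+\left(\sigma\,JHv-(g+s\sigma)\,y-\phi\,v\right)/P.\label{vdot}
\end{align}
Here $\nabla_t$ is the covariant derivative along $u(t)$, and $\nabla_ty=Hv$. The energy is given by $E/m=\frac12(P|\omega|^2-\sigma^2)+gh$.

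\subsection{A Surface of Equilibria}

Where $\sigma\neq0$, put
\[
Z=\sigma+gh/\sigma,\qquad \chi=Z-\ell=h\,(g+s\sigma)/\sigma .
\]
It follows from (\ref{sdot}) and (\ref{vdot}) that
\[
\Sigma=\{v=0,\ Z=0\}=\{\omega=s\,u,\ s^2=-g/h(u)\}
\]
consists of equilibria. Every real $u\in S^2$ lies under a point of $\Sigma$, at which $s$ is purely imaginary. Such a point belongs to the domain of every meromorphic integral.

Fix a real $u$ with $\tau\ne0$, and use the frame $e_1=y/\sqrt\tau$, $e_2=Je_1$. The components of $v$ are $\eta/\sqrt\tau$ and $\ell/\sqrt\tau$. On $\Sigma$ we have $\partial Z/\partial\sigma=2$. Hence $(u,\eta,\ell,Z)$ is a system of local coordinates, in which $\Sigma$ is given by $\eta=\ell=Z=0$. We abbreviate
\begin{equation}\label{abbr}
k_1=1-\frac{hH_{11}}P,\quad k_2=1-\frac{hH_{22}}P,\quad \varrho=\frac{hH_{12}}P,\quad
\theta=\frac\tau P,\quad \zeta=\frac{h^2}P,\quad k_3=k_2+\theta .
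\end{equation}
Differentiate $\eta=\ip yv$, $\ell=\sigma-sh$ and $Z$ with the help of (\ref{sdot}) and (\ref{vdot}). To first order at $\Sigma$, where $\sigma=sh$, the result is
\begin{equation}\label{lin}
\dot\eta=s\,(-\varrho\,\eta+k_3\,\ell-\theta Z),\qquad
\dot\ell=s\,(-k_1\eta+\varrho\,\ell),\qquad
\dot Z=-s\,\eta .
\end{equation}
The eigenvalues of this system are $s\lambda_1,s\lambda_2,s\lambda_3$, where the $\lambda_i$ are the roots of
\begin{equation}\label{char}
\lambda^3+p\,\lambda+\theta\varrho=0,\qquad p=k_1k_3-\varrho^2-\theta .
\end{equation}
An eigenvector for the root $\lambda$ is
\begin{equation}\label{eig}
(\eta,\ell,Z)=\left(\lambda(\lambda-\varrho),\ -k_1\lambda,\ \varrho-\lambda\right).
\end{equation}
Note that $\lambda_1+\lambda_2+\lambda_3=0$. So every one of these equilibria has a resonance of order three.

\subsection{A Function Which Is Nearly Constant}

The following function saves us the computation of a normal form.

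\begin{lemma}\label{Xilem}
The function $\Xi=\frac12\sigma^2-\frac12h\ip{Hv}v+\frac12\chi^2$ satisfies
\[
\dot\Xi=C-\chi Z\Lambda/\sigma,
\]
in which $C$ is the cubic form in $(\eta,\ell,Z)$ given by
\begin{equation}\label{Cdef}
C=Z\Lambda+\Big(\frac{h\phi}P-\frac\eta2\Big)\ip{Hv}v+\frac{\chi\ell\phi}P+\frac{\chi^2\eta}h
+\frac h2\,\eta\,|v|^2-\frac h2\,\nabla B(v,v,v).
\end{equation}
In particular $\dot\Xi$ vanishes to third order along $\Sigma$.
\end{lemma}

\begin{proof}
From $\chi=hs+gh/\sigma$ and (\ref{sdot}) we obtain
\[
\dot\chi=\chi\eta/h+\left(\ell\phi-\sigma\ip{Hy}v\right)/P+(1-Z/\sigma)\,\Lambda .
\]
From (\ref{vdot}) we obtain
\[
-h\ip{Hv}{\nabla_tv}=-hs\Lambda+\left(\sigma\chi\ip{Hy}v+h\phi\ip{Hv}v\right)/P .
\]
Moreover $\ip{(\nabla_vH)v}v=\nabla B(v,v,v)-\eta|v|^2$. Substitute these in
\[
\dot\Xi=\sigma\Lambda-\tfrac12\eta\ip{Hv}v-\tfrac12h\ip{(\nabla_vH)v}v-h\ip{Hv}{\nabla_tv}+\chi\dot\chi .
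\]
The two terms $\sigma\chi\ip{Hy}v/P$ cancel, and $(\sigma-hs+\chi)\Lambda=Z\Lambda$.
\end{proof}

On $\Sigma$ we have $\Xi=-gh/2$ and $E/m=g\,(3h-P/h)/2$. The gradients of $h$ and $P$ are $y$ and $2By$. It follows that \emph{if $\tau\varrho\neq0$, then $(E,\Xi,\eta,\ell,Z)$ is a system of local holomorphic coordinates at the equilibrium.}

\subsection{Earlier Work}

Yaroshchuk \cite{Y} discovered that equal moments of inertia give an invariant measure for every shape. In our variables the multiplier is $P^{-1/2}$. The equation for $P\dot\omega$ is \cite[(2.30)]{BM}. Just after it, Borisov and Mamaev record that it is unknown which integrable cases this measure leads to. We have not found the surface $\Sigma$ or the function $\Xi$ in the literature.

\section{The Resonant Term}
\label{ressec}

\subsection{An Obstruction}

Call a real point $u$ \emph{regular} if $\tau\neq0$, $\varrho\ne0$, $k_1\neq0$ and $p>0$. At such a point (\ref{char}) has one nonzero real root $\lambda_1$, and two non-real roots with real part $-\lambda_1/2$. Therefore
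\begin{equation}\label{nonres}
n_1\lambda_1+n_2\lambda_2+n_3\lambda_3=0\ \text{ with integers $n_i$}\quad\Longleftrightarrow\quad n_1=n_2=n_3 .
\end{equation}
Let $z_1,z_2,z_3$ be the linear coordinates in the $(\eta,\ell,Z)$-space with respect to the three eigenvectors (\ref{eig}). For a cubic form $f$, let $\Res f$ denote the coefficient of $z_1z_2z_3$ in $f$, divided by $2k_1\varrho$.

We use Ziglin's lemma \cite{Z}, see also \cite{BCRS}. The \emph{leading part} of a meromorphic germ at $0\in\C^n$ is the quotient of the lowest order homogeneous terms of its numerator and its denominator. The lemma states that, given $k$ functionally independent germs, there are $k$ polynomials in them with algebraically independent leading parts. It remains valid if the variables have positive integral weights, as one sees by replacing each variable by the corresponding power of it.

\begin{lemma}\label{obslem}
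If there are three functionally independent meromorphic integrals, then $\Res C=0$ at every regular point.
\end{lemma}

\begin{proof}
Let $Y_1$ and $Y_2$ be the functions $E$ and $\Xi$ minus their values at the equilibrium. Give the $z_i$ weight one and the $Y_i$ weight three. The vector field vanishes on $\{z=0\}$. By (\ref{lin}) and Lemma \ref{Xilem}, it is therefore the sum of
\[
X_0=S+C(z)\,\partial/\partial Y_2,\qquad S=\sum_is\lambda_i\,z_i\,\partial/\partial z_i,
\]
and of terms which raise the weight. Here the coefficients of $X_0$ are evaluated at the equilibrium. The leading part of an integral is an integral of $X_0$. By Ziglin's lemma, $X_0$ has three algebraically independent integrals, each a quotient of weighted homogeneous polynomials.

By (\ref{nonres}), every cubic monomial other than $z_1z_2z_3$ is in the image of $S$. After subtracting a cubic form in $z$ from $Y_2$, we may assume that
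\[
X_0=S+N,\qquad N=\gamma\,z_1z_2z_3\,\partial/\partial Y_2,\qquad\gamma=2k_1\varrho\Res C .
\]
On the polynomials of a given weight, $S$ is semisimple, $N$ is nilpotent, and they commute.

Let $U/V$ be a weighted homogeneous integral in lowest terms. Then $U$ divides $X_0U$, so $U$ and $V$ are eigenvectors of $X_0$ for the same eigenvalue. It follows that $NU=NV=0$, and that $U$ and $V$ are eigenvectors of $S$ for that eigenvalue. If $\gamma\ne0$, then $U$ and $V$ do not depend on $Y_2$, and (\ref{nonres}) shows that $U/V$ is a rational function of $Y_1$ and $z_1z_2z_3$. There are no three independent functions of this kind.
\end{proof}

\subsection{The Computation}

For linear forms $f_1,f_2,f_3$, the coefficient of $z_1z_2z_3$ in $f_1f_2f_3$ is the permanent of the matrix of their values on the eigenvectors (\ref{eig}). Let $[a,b,c]$ be the sum of $\lambda_i^a\lambda_j^b\lambda_k^c$ over the six permutations $(i,j,k)$ of $(1,2,3)$. Then (\ref{char}) yields
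\begin{gather*}
[1,0,0]=[2,1,1]=0,\qquad [1,1,0]=2p,\qquad [1,1,1]=-6\theta\varrho,\\
[2,1,0]=3\theta\varrho,\qquad [2,2,1]=-2p\,\theta\varrho,\qquad
\textstyle\prod_i(\lambda_i-\varrho)=-\varrho\,k_1k_3 .
\end{gather*}
Expanding the permanents, we obtain the following table.
\[
\begin{array}{c|cccc}
f&\eta^3&\eta^2\ell&\eta\ell^2&\ell^3\\\hline
\Res f&3\theta\varrho k_3&\theta\,(p+3\varrho^2)&3\theta\varrho k_1&3\theta k_1^2\\[2mm]
f&Z\eta^2&Z\eta\ell&Z\ell^2&Z^2\eta\\\hline
\Res f&k_3\,p&\varrho\,(p+\frac32\theta)&k_1(p+3\theta)&0
\end{array}
\]
In the notation (\ref{abbr}), the ingredients of $hC$ are
\begin{align*}
h\Lambda&=\left((k_2-k_1)\,\eta\ell+\varrho\,(\ell^2-\eta^2)\right)/\theta,\\
h\ip{Hv}v&=\left((1-k_1)\,\eta^2+2\varrho\,\eta\ell+(1-k_2)\,\ell^2\right)/\theta,\\
h\phi/P&=(1+\zeta-k_1)\,\eta+\varrho\,\ell,\qquad\qquad h^2|v|^2=\zeta\,(\eta^2+\ell^2)/\theta .
\end{align*}
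Write $\kappa=k_1+k_2$. Using the table and $k_1k_3=p+\varrho^2+\theta$, we find that the first five terms in (\ref{Cdef}) contribute to $\Res(hC)$, in this order, $\varrho$ times
\begin{align*}
&\tfrac32\kappa-p,\\
&\tfrac32\kappa-4p-\tfrac92\theta+\tfrac92k_1\theta+\zeta\,(3\kappa-4p-3\theta+3k_1\theta),\\
&p+\tfrac32\theta-\tfrac32k_1\theta+\zeta\,(p+\tfrac32\theta-3k_1\theta),\\
&-2p-3\theta+3k_1\theta,\\
&\tfrac32\,\zeta\,(\kappa+\theta).
\end{align*}
Let $B_{ijk}$ be the components of $\nabla B$. The sixth term contributes $-3\zeta\mathcal B/(2\sqrt\tau)$, where
\begin{equation}\label{calB}
\mathcal B=\varrho k_3\,B_{111}+(p+3\varrho^2)\,B_{112}+3\varrho k_1\,B_{122}+k_1^2\,B_{222}.
\end{equation}
Because $p+\theta-k_1\theta=k_1k_2-\varrho^2$, the sum of the six contributions is $3c$, with
\begin{equation}\label{cdef}
c=\varrho\left(\kappa-2(k_1k_2-\varrho^2)+\zeta\,(\tfrac32\kappa-p)\right)-\frac{\zeta\,\mathcal B}{2\sqrt\tau}.
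\end{equation}
This formula defines $c$ wherever $\tau\ne0$. A power of $\tau$ times $c$ is analytic on all of $S^2$.

We have now arrived at a differential equation for the shape, which holds for each individual mass.

\begin{proposition}\label{pdeprop}
Let $I=m\mu$, and suppose that there are three functionally independent meromorphic integrals. Then either $\ip{Hy}{Jy}\equiv0$, or $c=0$ at all points where $\tau\neq0$.
\end{proposition}

\begin{proof}
Suppose that $\ip{Hy}{Jy}\not\equiv0$. Then $\tau\varrho\ne0$ on an open dense set. At a maximum of $h$ we have $\tau=0$ and $H\le0$, so that $1-hH/P\geq1$. Because
\[
p=\det(1-hH/P)+(k_1-1)\,\theta,
\]
we have $k_1>0$ and $p>0$ at all nearby points with $\tau\neq0$. Hence the regular points form a nonvoid open set. On it $c=0$ by Lemma \ref{obslem}, and the conclusion follows by analyticity.
\end{proof}

\subsection{Earlier Work}

The use of resonant terms as obstructions to integrals goes back to Poincar\'e. For recent results of this type at degenerate equilibria, see Yagasaki \cite{Yag}. At an isolated equilibrium the method gives conditions on the Taylor coefficients of the shape at one point. It gives a differential equation here because $\Sigma$ covers the whole sphere.

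\section{Recovering the Axis}
\label{endsec}

\subsection{The First Alternative}

\begin{lemma}\label{zonallem}
If $\ip{Hy}{Jy}\equiv0$, then $h$ is invariant under the rotations about some axis.
\end{lemma}

\begin{proof}
We may assume that $h$ is not constant. The hypothesis says that $Hy$ is parallel to $y$. Therefore the gradient curves of $h$ run along great circles, and $\tau$ is constant along the level curves.

Let $u(\vartheta)$ be a short regular level arc, parametrized by arc length, with unit normal $e_1(\vartheta)$. Put
\[
N(r,\vartheta)=u(\vartheta)\cos r+e_1(\vartheta)\sin r .
\]
Near the arc $\tau$ is a function of $h$. Hence there is a function $\psi$ such that
\[
h(N)=\psi(r),\qquad y(N)=\psi'(r)\,\partial N/\partial r
\]
for small $r$. By analyticity both identities hold for all real $r$, with $\psi$ analytic and not constant.

Write $e_1'=-k(\vartheta)\,u'$. At $r=\operatorname{arccot}k(\vartheta)$ we have $\partial N/\partial\vartheta=0$ and $\partial^2N/\partial r\,\partial\vartheta\ne0$. Differentiating the second identity with respect to $\vartheta$, we find that $\psi'$ vanishes at this value of $r$. The zeros of $\psi'$ are isolated, so $k$ is constant and the arc lies on a circle. Thus $h$ is invariant under the infinitesimal rotation about the axis of this circle, first near the arc and then everywhere.
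\end{proof}

\subsection{The Second Alternative}

We now make the dependence of $c$ on $\mu$ explicit. Put $\epsilon=1/P$, and introduce the quantities
\begin{gather*}
a_1=hH_{11},\qquad a_2=hH_{22},\qquad\beta=hH_{12},\\
T=a_1+a_2,\qquad D=a_1a_2-\beta^2,\qquad\nu=2\sqrt\tau/h^2,
\end{gather*}
which do not depend on $\mu$. Then $\kappa=2-\epsilon T$ and $p=1-\epsilon T+\epsilon^2(D-a_1\tau)$, and (\ref{cdef}) becomes
\begin{equation}\label{cubic}
c/\epsilon=\epsilon\beta\left(T+2h^2-\epsilon\,(2D+\tfrac12h^2T)-\epsilon^2h^2(D-a_1\tau)\right)-\mathcal B/\nu .
\end{equation}
By (\ref{calB}), $\mathcal B$ is a polynomial of degree at most two in $\epsilon$. Its constant term is $B_{112}+B_{222}$, and its coefficient of $\epsilon^2$ is
\[
\beta(\tau-a_2)\,B_{111}+(D-a_1\tau+3\beta^2)\,B_{112}-3a_1\beta\,B_{122}+a_1^2\,B_{222}.
\]

\begin{lemma}\label{fourlem}
If $\ip{Hy}{Jy}\not\equiv0$, then $c$ vanishes identically for at most three values of $\mu$.
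\end{lemma}

\begin{proof}
Suppose that there are four such values. At each point they give four different values of $\epsilon$, so all the coefficients of the cubic polynomial (\ref{cubic}) vanish.

We work on the nonvoid open set where $\tau\beta\ne0$, and write $a=a_2-\tau$. The coefficients of $\epsilon^0$ and $\epsilon^3$ give
\begin{equation}\label{c0c3}
B_{222}=-B_{112},\qquad D=a_1\tau .
\end{equation}
The second equation is equivalent to $\beta^2=a_1a$. The coefficient of $\epsilon^2$ then gives
\begin{equation}\label{e0}
-\beta a\,B_{111}+(3\beta^2-a_1^2)\,B_{112}-3a_1\beta\,B_{122}=-\nu\beta\,(2a_1\tau+\tfrac12h^2T).
\end{equation}

In invariant form, the equation $D=a_1\tau$ reads $h\det H=\ip{Hy}y$. Differentiate it in the directions $e_1$ and $e_2$, using $\nabla y=H$ and $\nabla H=\nabla B-dh\otimes1$. In view of (\ref{c0c3}), the results are
\begin{align}
a\,B_{111}-2\beta\,B_{112}+a_1B_{122}&=\tfrac12\nu\left((h^2+2a_1)(a+a_1)-a_1\tau\right),\label{e1}\\
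(a-a_1)\,B_{112}-2\beta\,B_{122}&=\nu\beta\,T.\label{e2}
\end{align}
Add $\beta$ times (\ref{e1}) to (\ref{e0}), and subtract $a_1$ times (\ref{e2}). All the $B_{ijk}$ drop out. Because $T=a+a_1+\tau$, we are left with
\[
0=-\tfrac12\,\nu\beta\tau\,(7a_1+h^2).
\]
Therefore $\ip{Hy}y=-h\tau/7$, first on our open set and then on all of $S^2$.

Follow the gradient flow of $h$, starting at a point where $\tau>0$. Along it $h'=\tau$ and $\tau'=2\ip{Hy}y=-2h\tau/7\le0$. For negative times $\tau$ is therefore bounded below by a positive constant. Then $h$ tends to $-\infty$ on the compact sphere, which is absurd.
\end{proof}

\subsection{The Conclusion}

Combining Proposition \ref{pdeprop} with Lemmas \ref{zonallem} and \ref{fourlem}, we obtain the following.

\begin{theorem}\label{isothm}
Suppose that the three moments of inertia are equal, and that the body is not a solid of revolution. Then, with the exception of at most three values of the mass, there are no three functionally independent meromorphic integrals.
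\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Assume i). By Proposition \ref{multprop}, either iii) holds or $I$ is a multiple of the identity. In the second case the body is a solid of revolution by Theorem \ref{isothm}. The implication from iii) to ii) has been recalled in Section \ref{bodysec}, and ii) trivially implies i).
\end{proof}

For a given body, the possible exceptions are found among the roots of the explicit cubic equations (\ref{Eeq}) and (\ref{cubic}). The next result shows how they can be removed.

\begin{corollary}\label{ellcor}
An ellipsoid with three different axes, with the center of mass at its center and with equal moments of inertia, is not integrable for any value of the mass.
\end{corollary}

\begin{proof}
Here $h^2=\ip{Au}u$, where $A$ has three different positive eigenvalues, and $x=Au/h$. If $A_T$ denotes the compression of $A$ to $u^\perp$, then $hB=A_T-y\,y^T$. It follows that
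\[
\beta\tau=\det(u,Au,A^2u)/h^2,\qquad
D-a_1\tau=\det(A_T-|x|^2)=\ip{\adj(A-|x|^2)\,u}u .
\]
If the body is integrable, then $c\equiv0$ by Proposition \ref{pdeprop}. This algebraic identity extends to complex $u$. Multiplying (\ref{cubic}) by $P^3$, we find that $\beta\,(D-a_1\tau)=0$ at all points where $P=0$ and $h\tau\ne0$.

The equation $P=0$ defines the irreducible projective conic $\ip{A(A+\mu)u}u=0$. At its generic point, none of $|u|^2$, $h^2$, $\tau=-\mu-h^2$ and $\det(u,Au,A^2u)$ vanishes. Hence $\ip{(A+\mu)^{-1}u}u=0$ on the conic, and $A(A+\mu)^2$ is a multiple of the identity. This is impossible, because $\lambda(\lambda+\mu)^2$ is strictly increasing for $\lambda>0$.
\end{proof}

\begin{question}
Can ``four different values'' in Theorem \ref{main} be replaced by ``one value''? Remark \ref{specialrem} shows that, for unequal moments of inertia, the multiplier alone cannot decide this.
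\end{question}

\begin{question}
Which bodies have a single additional integral? And does Theorem \ref{main} remain true if the multiplier is allowed to depend on the velocities, or is not required at all? For equal moments of inertia, the last point is settled by Theorem \ref{isothm}.
\end{question}

\subsection{Earlier Work}

Theorem \ref{isothm} answers the question of Borisov and Mamaev \cite{BM} for meromorphic integrals, up to three values of the mass for each shape. Lemma \ref{zonallem} is an elementary case of the known structure of transnormal functions, and we have included its proof for convenience.

\end{document}
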